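\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Peak}{\operatorname{Peak}}

\title{Path-Independent Deleveraging under Cross Margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much platform risk path independence costs when auto-deleveraging (ADL) takes place in $m$ markets that share collateral. A rule has risk ratio $\alpha$ if its uncovered loss after any adverse price move is at most that of the best allocation after a move $\alpha$ times as large. Path-independent rules that use only current positions must treat markets separately, and their best ratio is exactly $m$. If the exchange records the book at the start of the episode, the best ratio is $\Theta(\sqrt{m\log m})$. This order is attained by water-filling with equities replaced by explicit weights, computed once and without knowledge of targets or price moves. With no path independence at all, the best ratio is $(1+o(1))\sqrt m$. For hedged portfolios, constrained equal losses with the same weights approximates the least peak margin usage within the same optimal order, simultaneously for every covariance matrix and every symmetric set of stress scenarios.
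\end{abstract}

\section{Introduction}

When a perpetual futures exchange cannot liquidate a bankrupt position, it closes positions on the other side of the market. This is auto-deleveraging (ADL). A crash can trigger it in many markets at once: on 10 October 2025, Hyperliquid closed short positions in 67 markets in little more than a minute \citep{anchuri}. Under cross margin, one pool of equity backs all of an account's positions. A reduction in one market therefore changes the safety of the account's positions in the others.

The theory of ADL rules is most developed for a single market. Water-filling, which caps leverage at a common level, minimises the platform's loss at every future price \citep{campbell}. It is also path independent: the outcome is the same whether reductions are made in one batch or in several. \citet{sm} characterise the path-independent rules that are also symmetric, continuous and consistent, and rank a one-parameter subfamily by fairness and risk. In a single market, path independence costs no risk, and the least risky rule needs no model of prices.

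Neither conclusion survives shared collateral. The best reduction in one market depends on how far the other markets will be reduced and on which prices will move. For a given vector of reductions and a given price distribution, \citet{campbell} solve the resulting optimisation problem. The replays of \citet{sm} and \citet{anchuri} divide each account's equity among its positions and evaluate the markets separately. These approaches leave open what a path-independent rule can guarantee on a cross-margined exchange, and which rule should replace water-filling.

We answer both questions up to constant factors. We compare a rule with an exchange that knows all the targets and the subsequent price move in advance. The rule's \emph{risk ratio} is the factor by which the move must be enlarged for this exchange to lose as much as the rule does. Theorem~\ref{thm:main} gives the best ratio with $m$ markets:
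\begin{center}
\begin{tabular}{ll}
\hline
Class of rules & Best risk ratio\\
\hline
Path independent, using current positions & $m$\\
Path independent, using the opening book & $\Theta(\sqrt{m\log m})$\\
Unrestricted & $(1+o(1))\sqrt m$\\
\hline
\end{tabular}
\end{center}
The second line is the main result. Recording the book at the start of an episode recovers all but a factor of order $\sqrt{\log m}$ of what the strict axiom loses, and this last factor is unavoidable.

The rule that attains this order is simple to run. Each account receives one weight, and each market is cleared by water-filling with weights in place of equities. The weights discount equity on which many markets could draw at once. We show that every residual portfolio, per unit of equity, is then bounded by a multiple of a fixed average of the portfolios under any competing allocation (Theorem~\ref{thm:domination}). The average does not depend on the targets, the prices or the competitor.

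The same inequality handles hedges. Applied to reductions, it shows that weighted constrained equal losses controls peak margin usage under every seminorm risk model, again with the best possible order (Theorem~\ref{thm:hedged}). It also allows a prescribed degree of fairness (Proposition~\ref{prop:fair}). The improvement has a cost in incentives: equal treatment and split-proofness in every market force the ratio back to $m$ (Proposition~\ref{prop:split}).

\paragraph{Related literature.}
\citet{chitra} and \citet{chitraOnline} study loss socialisation and repeated ADL, and \citet{anchuri} finds the fairest single-market allocation under a risk bound. Single-market ADL is a claims problem, in which path independence is known as composition. \citet{moulin} classified the homogeneous consistent rules satisfying both composition axioms, \citet{chambers} constructed non-homogeneous ones, and \citet{schlegel} completed the classification. The rules we use in each market belong to this class. What is new is the choice of weights and the matching bounds across markets.

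The closest mathematical work concerns load balancing and oblivious routing. Square-root lower bounds occur in \citet{abk} and \citet{acfkr}, and our lower bound for unrestricted rules is of the same kind. \citet{hkrl} give routing upper bounds, which Remark~\ref{rem:routing} improves. In routing, a flow scales linearly with its demand. Position caps prevent this in ADL, and they are the source of the factor $\sqrt{\log m}$.

Several tools come from elsewhere. Allocation in proportion to computed weights is used by \citet{azm} for known demands. Bounding an eigenvalue by a Hilbert--Schmidt norm after a change of measure is familiar from projection constants \citep{ktj}, and the kernel $1/\max\{x,y\}$ is classical \citep{hlp}. Our weights take an envelope of rescaled iterates, a device from nonlinear Perron--Frobenius theory \citep{gg}. The benchmark in Lemma~\ref{lem:loss} is the egalitarian solution of \citet{megiddo}, \citet{fujishige} and \citet{duttaRay}. We prove the versions we need.

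\section{Model and characterisation}\label{sec:model}

\subsection{Accounts, rules and path independence}

A \textbf{market} is one side of one contract. Markets are indexed by $c\in M=\{1,\dots,m\}$, with $m\ge2$. Each account $i$ in a finite population $N$ of size $n$ has a vector of \textbf{position sizes} $q_i\in\R_+^m$ and \textbf{equity} $e_i>0$. We call $(q,e)$ the \textbf{book} and write $Q=\sum_iq_i$. A \textbf{problem} is a book together with a \textbf{target} $t\in\R^m$, $0\le t\le Q$, which specifies the surviving open interest in each market. Vector inequalities are coordinatewise. An allocation $s=(s_i)_{i\in N}$ of residual positions is \textbf{feasible} if
\[
 0\le s_i\le q_i,\qquad \sum_is_i=t.
\]
A \textbf{rule} selects a feasible allocation $r(q,e,t)$ for every problem. We write $q^c=(q_{ic})_{i\in N}$ and $r^c$ for the columns belonging to market $c$. As in \citet{sm}, reductions execute at fixed mark prices and leave equities unchanged.

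An \textbf{episode} is a decreasing sequence of targets. There are two ways to require that its outcome depend only on the last one.

\medskip\noindent\textbf{Downward path independence (DPI).}
For every book and $0\le t'\le t\le Q$,
\[
 r\bigl(r(q,e,t),e,t'\bigr)=r(q,e,t').
\]
This is the single-market axiom with vector targets. Each batch is decided from the positions that are currently open.

\medskip\noindent\textbf{Episode path independence (EPI).}
For every book and $0\le t'\le t\le Q$,
\[
 r(q,e,t')\le r(q,e,t).
\]
Here the exchange records the opening book $(q,e)$ and moves to $r(q,e,t)$ whenever the target becomes $t$. The inequality says that it never has to reopen a position. Thus EPI describes exactly the irreversible procedures whose outcome is independent of the order and size of the batches.

\medskip
DPI implies EPI. Under EPI, the column $r^c(q,e,t)$ depends on $t$ only through $t_c$. Indeed, if $t_c=t'_c$, then the column at the coordinatewise minimum of $t$ and $t'$ lies below the columns at both targets and has the same sum. The column may still depend on the whole opening book.

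\subsection{Market-by-market rules}

DPI excludes even this dependence. To describe the remaining rules, recall four further axioms. \textbf{Equal treatment} gives the same residuals to accounts with the same $(q_i,e_i)$. \textbf{Continuity} is joint continuity in $(q,e,t)$. \textbf{Consistency} requires that reapplying the rule to a subpopulation, with its total residuals as the target, reproduces its allocation. \textbf{Upward path independence (UPI)} requires $r(q,e,t')=r(q,e,t)+r(q-r(q,e,t),e,t'-t)$ for $t\le t'\le Q$.

For one market, \citet[Theorem~2.2]{sm} show that these axioms and DPI characterise the \textbf{extended log-exponential family}. Its members have one of the forms
\[
 r_i=\varphi_{b(e_i)}^{-1}\bigl(\lambda\varphi_{b(e_i)}(q_i)\bigr),\qquad
 r_i=\min\{q_i,\lambda\omega(e_i)\},\qquad
 r_i=\max\{0,q_i-\lambda\omega(e_i)\}.
\]
Here $\varphi_b(x)=(\exp(bx)-1)/b$ and $\varphi_0(x)=x$, the profiles $b$ and $\omega>0$ are continuous, and $\lambda$ is chosen to meet the target. The last two forms are weighted \textbf{constrained equal awards} (CEA) and \textbf{constrained equal losses} (CEL). \textbf{Water-filling} is CEA with $\omega(x)=x$.

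\begin{proposition}[Separation]\label{prop:separation}
A rule satisfies DPI if and only if there are single-market DPI rules $\psi_1,\dots,\psi_m$ such that
\[
 r^c(q,e,t)=\psi_c(q^c,e,t_c)\qquad(c\in M).
\]
It also satisfies equal treatment, continuity, consistency and UPI if and only if every $\psi_c$ belongs to the extended log-exponential family.
\end{proposition}

\begin{proof}
Assume DPI. Let $q[c]$, $Q[c]$ and $t[c]$ be obtained by setting all markets other than $c$ to zero. By EPI, $r^c(q,e,t)=r^c(q,e,t[c])$. Feasibility gives $r(q,e,Q[c])=q[c]$, so DPI gives $r(q,e,t[c])=r(q[c],e,t[c])$. Column $c$ of the last allocation defines $\psi_c$. Each axiom passes from $r$ to $\psi_c$ by restriction to books of the form $q[c]$, and from the $\psi_c$ to $r$ column by column. The single-market theorem completes the proof.
\end{proof}

\section{Risk}\label{sec:risk}

\subsection{The risk ratio}

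An \textbf{adverse move} is a vector $z\in\R_+^m$, where $z_c$ is the loss per unit of position in market $c$. The platform's \textbf{uncovered loss} and the largest \textbf{stressed leverage} are
\[
 L(s,z)=\sum_i(z\cdot s_i-e_i)_+,\qquad
 \Lambda(s,z)=\max_i\frac{z\cdot s_i}{e_i},
\]
with $x_+=\max\{x,0\}$. If the positions are shorts and prices rebound, $L$ is the actual shortfall under cross margin. In general it gives no credit for offsetting gains, which we consider in Section~\ref{sec:hedged}. If $z$ lists maintenance margins per unit, $\Lambda\le1$ says that every account meets its requirement.

The least possible loss can be zero, so ratios of losses are uninformative. We scale the move instead. The \textbf{risk ratio} of a rule is the infimum of the $\alpha>0$ such that
\begin{equation}\label{eq:ratio}
 L\bigl(r(q,e,t),z\bigr)\le L(s,\alpha z)
\end{equation}
for every problem, every adverse move $z$ and every feasible $s$. The competitor $s$ may depend on both $t$ and $z$. Since \eqref{eq:ratio} holds state by state, it gives the same comparison for every distribution of $z$ and every monotone risk measure.

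The next lemma reduces the risk ratio to a comparison of stressed leverage. It allows for fixed additional losses $b_i$, such as losses on positions that are not subject to ADL.

\begin{lemma}[Leverage and losses]\label{lem:loss}
Fix a problem and a feasible allocation $r$.
\begin{enumerate}
\item[(a)] If $L(r,z)\le L(s,\alpha z)$ for all $z\ge0$ and feasible $s$, then $\Lambda(r,z)\le\alpha\Lambda(s,z)$ for all such $z,s$.
\item[(b)] Suppose $\Lambda(r,z)\le\beta\Lambda(s,z)$ for all $z\ge0$ and feasible $s$. For every $z\ge0$ and $b\in\R_+^N$ there is a feasible $s^*$ that minimises
$\sum_i(\gamma(b_i+z\cdot s_i)-e_i)_+$ for all $\gamma>0$ and satisfies
\[
 b_i+z\cdot r_i\le(\beta+1)(b_i+z\cdot s_i^*)\qquad(i\in N).
\]
In particular, $L(r,z)\le L(s,(\beta+1)z)$ for every feasible $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $y>\Lambda(s,z)$. Then $L(s,z/y)=0$, hence $L(r,z/(\alpha y))=0$ and $\Lambda(r,z)\le\alpha y$.

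For (b), let $s^*$ minimise $\sum_i(b_i+z\cdot s_i)^2/e_i$, and put $y_i=(b_i+z\cdot s_i^*)/e_i$. A small transfer from $j$ to $i$ in market $c$ cannot lower this sum. Therefore
\begin{equation}\label{eq:exchange}
 z_c>0,\quad s^*_{jc}>0,\quad y_j>y_i\quad\Longrightarrow\quad s^*_{ic}=q_{ic}.
\end{equation}
Let $B=\{j:\gamma y_j>1\}$. In a market with $z_c>0$, either $s^*$ assigns nothing to $B$ or it leaves all positions outside $B$ intact. In both cases it assigns no more to $B$ than any feasible $s$ does. Thus
\[
 \sum_i\bigl(\gamma(b_i+z\cdot s_i^*)-e_i\bigr)_+
 \le\sum_{j\in B}\bigl(\gamma(b_j+z\cdot s_j)-e_j\bigr)
 \le\sum_i\bigl(\gamma(b_i+z\cdot s_i)-e_i\bigr)_+.
\]

Now fix $i$. Let $z'$ agree with $z$ in the markets where $s^*_{ic}<q_{ic}$ and vanish elsewhere. By \eqref{eq:exchange}, every $j$ with $z'\cdot s_j^*>0$ has $y_j\le y_i$. Hence $\Lambda(s^*,z')\le y_i$ and $z'\cdot r_i\le\beta y_ie_i$. In the other markets $r_{ic}\le s^*_{ic}$, so $b_i+(z-z')\cdot r_i\le y_ie_i$. Add the two bounds. The last assertion is the case $b=0$, $\gamma=\beta+1$.
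\end{proof}

\subsection{The price of path independence}

Write $g(m)=\sqrt{m(1+\log m)}$, with the natural logarithm.

\begin{theorem}[Optimal risk ratios]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] The least risk ratio of a DPI rule is $m$. Water-filling in each market attains it.
\item[(ii)] Every EPI rule has risk ratio at least $g(m)/100$. Reweighted water-filling, defined in Section~\ref{sec:weights}, satisfies EPI and has risk ratio at most $12g(m)$.
\item[(iii)] The least risk ratio of an unrestricted rule is at most $\sqrt m+1$, and equals $(1+o(1))\sqrt m$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

The lower bounds use no symmetry, continuity or consistency, and none of the bounds depends on the number of accounts. We prove (i) here and the upper bound in (ii) in the next subsection. Appendix~\ref{app:lower} proves the lower bound in (ii), and Appendix~\ref{app:unrestricted} proves (iii).

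\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $r$ be water-filling in each market. For every $c$, $\gamma\ge0$ and feasible $s$, we have $\sum_i(\gamma r_{ic}-e_i)_+\le\sum_i(\gamma s_{ic}-e_i)_+$ \citep[Theorem~2.4(d)]{campbell}. The function $x\mapsto(x-e_i)_+$ is convex and superadditive on $\R_+$. Hence
\[
 L(r,z)\le\frac1m\sum_{c,i}(mz_cr_{ic}-e_i)_+
 \le\frac1m\sum_{c,i}(mz_cs_{ic}-e_i)_+
 \le L(s,mz).
\]

For the lower bound, fix $k\ge2$ and take $1+m(k-1)$ accounts with unit equity. Divide them into one account $h$ and groups $G_1,\dots,G_m$ of size $k-1$. In market $c$, the accounts in $\{h\}\cup G_c$ hold one unit each, the others hold nothing, and the target is one. Call this the \textbf{hub book}, and let $z=(1,\dots,1)$. Spreading each target evenly over $G_c$ gives stressed leverage $1/(k-1)$.

Choose the division uniformly at random. By Proposition~\ref{prop:separation}, a DPI rule determines $r^c$ from the set $\{h\}\cup G_c$. Given this set, $h$ is a uniformly random member, so its expected residual is $1/k$. For some division, $z\cdot r_h\ge m/k$. By Lemma~\ref{lem:loss}(a), the risk ratio is at least $m(k-1)/k$. Let $k\to\infty$.
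\end{proof}

Water-filling fails on the hub book because each market relies on the hub's entire equity. Dividing equity among positions does not by itself solve the problem.

\begin{example}[Dividing equity by notional]
Take two markets with unit prices, $q_1=(1,K^2)$, $q_2=(1,0)$, $e=(K,1)$ and $t=(1,0)$. Divide equity in proportion to opening notionals and apply water-filling. In the first market, account~1 has equity $K/(1+K^2)<1$, so account~2 retains at least $1/2$. For $z=(1,1)$, stressed leverage is at least $1/2$, whereas assigning the target to account~1 gives $1/K$. The risk ratio of this EPI rule is infinite.
\end{example}

\subsection{Reweighted water-filling}\label{sec:weights}

For positive weights $w=(w_i)_{i\in N}$, let $W^w(t)$ be weighted CEA in every market:
\[
 W^w_{ic}(t)=\min\{q_{ic},\lambda_cw_i\},\qquad\sum_iW^w_{ic}(t)=t_c.
\]
We take $\lambda_c\ge0$ to be the smallest clearing level. Write $w(S)=\sum_{i\in S}w_i$, and define
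\begin{equation}\label{eq:ranks}
 R_{ic}(w)=w\Bigl(\Bigl\{k:\frac{q_{kc}}{w_k}\ge\frac{q_{ic}}{w_i}\Bigr\}\Bigr),\qquad
 D_{ij}(w)=\min_{c\in M}\max\{R_{ic}(w),R_{jc}(w)\}.
\end{equation}
Thus $R_{ic}$ is the total weight of the accounts that market $c$ starts to reduce no later than $i$. The number $D_{ij}$ is small when $i$ and $j$ are both near the front in some market.

Put $T=\lceil11\log(n+1)\rceil$ and compute
\begin{equation}\label{eq:iteration}
 w_i^{(0)}=e_i^2,\qquad
 w_i^{(p+1)}=\frac{e_i}{\sum_je_j/D_{ij}(w^{(p)})}\qquad(0\le p<T).
\end{equation}
Then set
\begin{equation}\label{eq:weights}
 \beta=\max_i\bigl(w_i^{(0)}/w_i^{(T)}\bigr)^{1/T},\qquad
 w_i^*=\max_{1\le p\le T}\beta^pw_i^{(p)}.
\end{equation}
This takes $O(mn^2T)$ arithmetic operations and comparisons, and one root.

\textbf{Reweighted water-filling} is the rule $r(q,e,t)=W^{w^*}(t)$. The weights depend only on the opening book, so it satisfies EPI. It also satisfies equal treatment. During an episode, each market runs ordinary water-filling on the types $(q_{ic},w_i^*)$. With these weights held fixed, DPI, UPI and consistency all hold.

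\begin{theorem}[Domination]\label{thm:domination}
For every book, $\beta\le11g(m)$. There is a nonnegative matrix $(\pi_{ij})$ with unit row sums, depending only on the book, such that
\begin{equation}\label{eq:domination}
 \frac{W_i^{w^*}(t)}{e_i}\le\beta\sum_j\pi_{ij}\frac{s_j}{e_j}
\end{equation}
for every account $i$, every target $t$ and every allocation $s$ feasible at $t$.
\end{theorem}

The proof is in Appendix~\ref{app:domination}. Taking the inner product of \eqref{eq:domination} with $z\ge0$ gives $\Lambda(W^{w^*}(t),z)\le\beta\Lambda(s,z)$. By Lemma~\ref{lem:loss}(b), the risk ratio is at most $11g(m)+1\le12g(m)$, which is the upper bound in Theorem~\ref{thm:main}(ii). The lemma also gives an account-level statement. Every account that defaults under the rule after the move $z$ also defaults under the loss-minimising allocation $s^*$ after the move $(\beta+1)z$.

\begin{remark}[A bound for the given book]
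We have not optimised the constants, and $12g(m)<m$ only for large $m$. The computation does, however, return the bound $\beta+1$ for the actual book before any position is reduced. Using plain water-filling whenever $\beta+1>m$ preserves EPI and guarantees $\min\{\beta+1,m\}$.
\end{remark}

\section{Hedged portfolios}\label{sec:hedged}

We now allow gains to offset losses. Let $V$ be a vector space of signed portfolios, which may include instruments not subject to ADL. Account $i$ opens the episode with portfolio $x_i\in V$. One unit of position in market $c$ is $v_c\in V$, with the sign of its side. A \textbf{risk model} is a seminorm $\sigma$ on $V$. Examples are the standard deviation of P\&L under any covariance matrix and the largest loss over any bounded symmetric set of scenarios. Rules may use the $x_i$ but not $\sigma$.

Risk at the end of the episode admits no finite guarantee, even for a known model.

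\begin{example}[Breaking a hedge]
Take one long market and two short markets on perfectly correlated assets, so that $\sigma(\sum_cy_cv_c)=|y_1-y_2-y_3|$. Two accounts hold $(1,1,0)$ and $(1,0,1)$ and nothing else. Zero risk is feasible at the target $(1,1,0)$, by giving the surviving long position to account~1. It is feasible at $(1,0,1)$, by giving it to account~2. An EPI rule allocates the long market identically at these targets, so it has positive risk at one of them.
\end{example}

The exchange has to break one hedge before it knows which opposite leg will be closed. We therefore measure risk during the episode. The \textbf{peak margin usage} of an allocation $s$ is
\[
 \Peak_\sigma(s)=\max_i\max_{A\subseteq M}\frac1{e_i}\,
 \sigma\Bigl(x_i-\sum_{c\in A}(q_{ic}-s_{ic})v_c\Bigr).
\]
This is the worst usage over all orders in which the markets could be processed. By convexity, partially executed reductions give no larger value.

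\textbf{Reweighted CEL} is the rule $r(q,e,t)=q-W^{w^*}(Q-t)$, with the weights \eqref{eq:weights}. It satisfies EPI.

\begin{theorem}[Portfolio margin]\label{thm:hedged}
For every problem, all opening portfolios, every risk model $\sigma$ and every feasible $s$, reweighted CEL satisfies
\[
 \Peak_\sigma(r)\le(2\beta+1)\Peak_\sigma(s)\le23g(m)\Peak_\sigma(s).
\]
No EPI rule has such a guarantee with a factor below $g(m)/100$.
\end{theorem}

\begin{proof}
For $y\in\R_+^m$, put $\Gamma(y)=\max_{A\subseteq M}\sigma(\sum_{c\in A}y_cv_c)$. This function is subadditive and positively homogeneous. By convexity it equals the maximum of $\sigma(\sum_cy'_cv_c)$ over $0\le y'\le y$, so it is nondecreasing.

Let $K=\Peak_\sigma(s)$. Taking $A=\emptyset$ gives $\sigma(x_j)\le Ke_j$, and the triangle inequality gives $\Gamma(q_j-s_j)\le2Ke_j$. The allocation $q-s$ is feasible at the target $Q-t$. Theorem~\ref{thm:domination} at that target yields
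\[
 \frac{\Gamma(q_i-r_i)}{e_i}\le\beta\sum_j\pi_{ij}\frac{\Gamma(q_j-s_j)}{e_j}\le2\beta K.
\]
Adding $\sigma(x_i)/e_i\le K$ proves the upper bound.

For the lower bound, let every position be hedged in an instrument $v'_c$ that is not subject to ADL, with all $v_c,v'_c$ linearly independent. Thus $x_i=\sum_cq_{ic}(v_c+v'_c)$. For $z\ge0$, take
\[
 \sigma\Bigl(\sum_c(y_cv_c+y'_cv'_c)\Bigr)=\Bigl|\sum_cz_c(y_c-y'_c)\Bigr|.
\]
Then $\Peak_\sigma(s)=\Lambda(q-s,z)$ for every feasible $s$. If $r$ satisfies EPI, then $t\mapsto q-r(q,e,Q-t)$ is feasible at $t$ and nondecreasing. Proposition~\ref{prop:lower} in Appendix~\ref{app:lower} applies to this map.
\end{proof}

\section{Manipulation}\label{sec:manipulation}

A rule is \textbf{split-proof} if dividing an account's positions and equity among several accounts never raises their total residual in any market. Water-filling in each market has this property \citep[Theorem~2.9]{campbell}. No rule with equal treatment and a better risk ratio does.

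\begin{proposition}[The price of split-proofness]\label{prop:split}
A split-proof rule satisfying equal treatment has risk ratio at least $m$, whether or not it is path independent.
\end{proposition}

\begin{proof}
Take the hub book, with the hub's equity raised to $1+\eta$, $\eta>0$. For a given market $c$, the hub can place its position in $c$ and one unit of equity in a separate account. Market $c$ is then held by $k$ identical accounts, each of which retains $1/k$. By split-proofness, the undivided hub retains at least $1/k$ in every market. Lemma~\ref{lem:loss}(a) with $z=(1,\dots,1)$ bounds the risk ratio below by $m(k-1)/(k(1+\eta))$. Let $k\to\infty$ and $\eta\downarrow0$.
\end{proof}

In particular, for large $m$ a trader can sometimes gain in one market under reweighted water-filling by moving collateral before the episode begins.

\section{Fairness and risk}\label{sec:fairness}

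Let $r^{\rm prop}$ be proportional division in each market, and fix $\phi\in[0,1)$. Call a feasible allocation $s$ \textbf{$\phi$-fair} if
\[
 s\ge\phi\,r^{\rm prop}\qquad\text{and}\qquad q-s\ge\phi\,(q-r^{\rm prop}).
\]
Every position then keeps at least a fraction $\phi$ of its proportional residual and bears at least a fraction $\phi$ of its proportional reduction. One choice of weights serves all values of $\phi$.

\begin{proposition}[Risk under a fairness constraint]\label{prop:fair}
The rule $r^\phi=\phi\,r^{\rm prop}+(1-\phi)W^{w^*}$ satisfies EPI and selects $\phi$-fair allocations. For every problem, every adverse move $z$ and every $\phi$-fair $s$,
\[
 L(r^\phi,z)\le L\bigl(s,(\beta+1)z\bigr).
\]
\end{proposition}

\begin{proof}
Both summands are nondecreasing in the target, which gives EPI. The $\phi$-fair allocations are exactly those of the form $\phi\,r^{\rm prop}+(1-\phi)s'$ with $s'$ feasible. Apply Lemma~\ref{lem:loss}(b) to $W^{w^*}(t)$, with the move $(1-\phi)z$, fixed losses $b_i=\phi\,z\cdot r_i^{\rm prop}$ and $\gamma=\beta+1$.
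\end{proof}

\section{Conclusion}

Under cross margin, the cost of path independence depends on what the exchange remembers. Using only current positions costs a factor $m$. Recording one weight per account lowers this to order $\sqrt{m\log m}$, and no other use of the opening book gives a smaller order. The two boundary rules of the single-market theory take different roles: CEA controls losses when positions move adversely together, and CEL controls peak margin usage when they may hedge each other. These are worst-case results for an episode at fixed marks. We leave open the exact order for irreversible procedures that depend on the history of batches. It lies between $\sqrt m$ and $\sqrt{m\log m}$ (Remark~\ref{rem:history}).

\clearpage
\appendix

\section{Proof of Theorem~\ref{thm:domination}}\label{app:domination}

Lemma~\ref{lem:kernel} bounds weighted CEA by a kernel applied to any competing allocation. Lemma~\ref{lem:spectral} bounds the quadratic form of this kernel, whatever the weights. The iteration \eqref{eq:iteration} then converts this average bound into a bound for every account. In both lemmas, $w$ is an arbitrary positive vector and $R_{ic},D_{ij}$ are given by \eqref{eq:ranks}.

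\begin{lemma}[Comparison kernel]\label{lem:kernel}
For every target $t$, feasible $s$, account $i$ and market $c$,
\[
 W^w_{ic}(t)\le w_i\sum_j\frac{s_{jc}}{D_{ij}}.
\]
\end{lemma}

\begin{proof}
Write $W=W^w(t)$ and $u=W_{ic}/w_i=\min\{q_{ic}/w_i,\lambda_c\}$. Let $S=\{k:q_{kc}\ge uw_k\}$, which contains $i$. For $k\in S$ we have $W_{kc}\ge uw_k$. For $k\notin S$ we have $q_{kc}<\lambda_cw_k$, so $W_{kc}=q_{kc}\ge s_{kc}$. The two allocations have the same total in market $c$. Therefore
\[
 \sum_{j\in S}s_{jc}\ge\sum_{j\in S}W_{jc}\ge u\,w(S).
\]
Every $j\in S$ has $R_{jc}\le w(S)$, and hence $D_{ij}\le w(S)$. It follows that $u\le\sum_{j\in S}s_{jc}/D_{ij}$.
\end{proof}

\begin{lemma}[Quadratic bound]\label{lem:spectral}
For every $f\in\R_+^N$,
\[
 \sum_{i,j}\frac{w_iw_jf_if_j}{D_{ij}}\le10g(m)\sum_iw_if_i^2.
\]
\end{lemma}

\begin{proof}
Let $R_i=\min_cR_{ic}$, so that $D_{ij}\ge\max\{R_i,R_j\}$. For $y>0$, the set $\{i:R_{ic}\le y\}$ has weight at most $y$. Indeed, if it is nonempty, its weight is at most $R_{kc}$ for a member $k$ with the smallest ratio $q_{kc}/w_k$. Taking unions over markets gives
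\[
 \sum_{i:R_i\le y}w_i\le my,\qquad\sum_{i,j:D_{ij}\le y}w_iw_j\le my^2.
\]
Integrating over level sets, we obtain for every nonincreasing $F\ge0$
\begin{equation}\label{eq:layers}
 \sum_iw_iF(R_i)\le m\int_0^\infty F(y)\,dy,\qquad
 \sum_{i,j}w_iw_jF(D_{ij})\le m\int_0^\infty2yF(y)\,dy.
\end{equation}
Call an ordered pair $(i,j)$ \emph{near} if $D_{ij}\le m\min\{R_i,R_j\}$, and \emph{far} otherwise. Both classes are symmetric.

\emph{Far pairs.}
For $x>0$, the first inequality in \eqref{eq:layers} gives
\[
 I(x):=\sum_j\frac{w_j}{\sqrt{R_j}\max\{x,R_j\}}
 \le m\int_0^\infty\frac{dy}{\sqrt y\max\{x,y\}}=\frac{4m}{\sqrt x}.
\]
A far pair satisfies
\[
 \frac1{D_{ij}}\le\frac1{\max\{mR_i,R_j\}}+\frac1{\max\{R_i,mR_j\}}.
\]
For each $i$, therefore,
\[
 \sum_{j:(i,j)\text{ far}}\frac{w_j}{D_{ij}}\sqrt{\frac{R_i}{R_j}}
 \le\sqrt{R_i}\Bigl(I(mR_i)+\frac{I(R_i/m)}m\Bigr)\le8\sqrt m.
\]
Now use $2f_if_j\le f_i^2\sqrt{R_i/R_j}+f_j^2\sqrt{R_j/R_i}$ and symmetry. The far pairs contribute at most $8\sqrt m\sum_iw_if_i^2$.

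\emph{Near pairs.}
For $k\in\mathbb Z$, let $P_k$ consist of the near pairs with $m^k\le\min\{R_i,R_j\}<m^{k+1}$. For such a pair, $R_i$, $R_j$ and $D_{ij}$ all lie in $[m^k,m^{k+2})$. Apply the second inequality in \eqref{eq:layers} with $F(y)=\max\{y,m^k\}^{-2}$ for $y\le m^{k+2}$ and $F(y)=0$ otherwise. This gives
\[
 \sum_{(i,j)\in P_k}\frac{w_iw_j}{D_{ij}^2}\le m(1+4\log m).
\]
By the Cauchy--Schwarz inequality,
\[
 \sum_{(i,j)\in P_k}\frac{w_iw_jf_if_j}{D_{ij}}
 \le\sqrt{m(1+4\log m)}\sum_{i:\,m^k\le R_i<m^{k+2}}w_if_i^2.
\]
Each account occurs on the right for two values of $k$. The near pairs thus contribute at most $2\sqrt{m(1+4\log m)}\sum_iw_if_i^2$.

Finally, concavity of the square root gives $8+2\sqrt{1+4\log m}\le10\sqrt{1+\log m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
\emph{The bound on $\beta$.}
Let $\Psi(w)=\sum_ie_i^2/w_i$. By \eqref{eq:iteration} and Lemma~\ref{lem:spectral}, applied with $w=w^{(p)}$ and $f_i=e_i/w_i^{(p)}$,
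\[
 \Psi(w^{(p+1)})=\sum_{i,j}\frac{e_ie_j}{D_{ij}(w^{(p)})}\le10g(m)\Psi(w^{(p)}).
\]
Since $\Psi(w^{(0)})=n$, every $i$ satisfies
\[
 w_i^{(0)}/w_i^{(T)}\le\Psi(w^{(T)})\le n\,(10g(m))^T.
\]
The choice of $T$ gives $n^{1/T}\le\exp(1/11)<1.1$. Hence $\beta\le11g(m)$.

\emph{The comparison.}
The definition of $\beta$ gives $\beta^Tw^{(T)}\ge w^{(0)}$. Thus $w^*\ge\beta^pw^{(p)}$ for all $0\le p\le T$, including $p=0$. Fix $i$, and choose $p\in\{0,\dots,T-1\}$ with $w_i^*=\beta^{p+1}w_i^{(p+1)}$. This choice depends only on the book. Put $\widetilde w=\beta^pw^{(p)}\le w^*$.

Raising all weights weakly lowers the smallest clearing level in every market. If $\widetilde\lambda_c$ is that level for $\widetilde w$, then
\[
 W^{w^*}_{ic}(t)\le\min\{q_{ic},\widetilde\lambda_cw_i^*\}
 \le\frac{w_i^*}{\widetilde w_i}W^{\widetilde w}_{ic}(t)
 =\beta\,\frac{w_i^{(p+1)}}{w_i^{(p)}}\,W^{w^{(p)}}_{ic}(t).
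\]
The equality holds because a common factor in the weights does not change weighted CEA. Lemma~\ref{lem:kernel} now gives
\[
 W^{w^*}_{ic}(t)\le\beta\,w_i^{(p+1)}\sum_j\frac{s_{jc}}{D_{ij}(w^{(p)})}.
\]
This is \eqref{eq:domination} with
\[
 \pi_{ij}=\frac{w_i^{(p+1)}e_j}{e_iD_{ij}(w^{(p)})}.
\]
By \eqref{eq:iteration}, $\sum_j\pi_{ij}=1$.
\end{proof}

\section{The lower bound for episode path independence}\label{app:lower}

By Lemma~\ref{lem:loss}(a), the following proposition implies the lower bound in Theorem~\ref{thm:main}(ii).

\begin{proposition}[A book with many scales]\label{prop:lower}
For every $m\ge2$ there is a book with the following property. Let $t\mapsto r(t)$ be a nondecreasing selection of feasible allocations, and suppose that $\Lambda(r(t),z)\le\alpha\Lambda(s,z)$ for every target $t$, every $z\ge0$ and every $s$ feasible at $t$. Then $\alpha\ge g(m)/100$.
\end{proposition}

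\begin{proof}
A book with one account and positive positions forces $\alpha\ge1$, which suffices for $m<4$. Otherwise let $H\ge1$ be the largest integer with $H4^H\le m$. We use $H4^H$ markets and leave the others empty. Each time a market's target falls to a new scale, two more blocks of accounts become able to absorb it. The rule must choose among the available blocks without knowing the other targets.

\emph{The book.}
There are $2H$ \emph{levels} of $4^H$ accounts each, so $n=2H4^H$. An account at level $j$ has equity $2^j$. For each $p\in\{0,\dots,2H\}$, fix a partition of each level into $2^p$ blocks of equal size. Markets are triples $c=(u,a,b)$ with
\[
 1\le u\le H,\qquad1\le a\le2^{H-u},\qquad1\le b\le2^{H+u}.
\]
For each \emph{stage} $\ell\in\{1,\dots,H\}$, market $c$ has two blocks:
\begin{itemize}
\item its \emph{lower block} $B^-_{c\ell}$ is block $a$ in the partition of level $\ell$ into $2^{H-u}$ blocks, and has $2^{H+u}$ members;
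\item its \emph{upper block} $B^+_{c\ell}$ is block $b$ in the partition of level $\ell+u$ into $2^{H+u}$ blocks, and has $2^{H-u}$ members.
\end{itemize}
Put $\varepsilon=1/(2n)$. Let $q_{ic}=\varepsilon^\ell$, where $\ell$ is the first stage at which $i$ belongs to a block of $c$. Let $q_{ic}=0$ if there is no such stage.

As shown in Section~\ref{sec:model}, $r^c(t)$ depends only on $t_c$. For $1\le k\le H$, let $\xi^k_{ic}$ be the share of the target that account $i$ receives when $t_c=\varepsilon^k$. Accounts outside the blocks of the first $k$ stages hold at most $n\varepsilon^{k+1}=\varepsilon^k/2$ in total. Hence
\begin{equation}\label{eq:half}
 \sum_{\ell=1}^k\Bigl(\sum_{i\in B^-_{c\ell}}\xi^k_{ic}+\sum_{i\in B^+_{c\ell}}\xi^k_{ic}\Bigr)\ge\frac12.
\end{equation}

\emph{The tests.}
Fix an account $i$ at level $j$, a sign $\tau\in\{-,+\}$ and an integer $\delta\ge0$. Let $A$ be the set of markets $c=(u,a,b)$ for which $i\in B^\tau_{c\ell}$ at some stage $\ell\le H-\delta$. This stage is unique: it is $j$ if $\tau=-$, and $j-u$ if $\tau=+$. For $c\in A$, set
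\[
 k_c=\ell+\delta,\qquad t_c=\varepsilon^{k_c},\qquad z_c=1/t_c.
\]
For the other markets, set $t_c=z_c=0$. Let $s$ spread each target $t_c$, $c\in A$, evenly over the block of the opposite sign at stage $k_c$. Every member of that block holds at least $t_c$, so $s$ is feasible. We claim that $\Lambda(s,z)\le2^{-H-j-\delta}$.

If $\tau=-$, each $u$ that occurs in $A$ occurs with one value of $a$ and every value of $b$. The upper blocks of these markets at stage $j+\delta$ partition level $j+\delta+u$. Different values of $u$ use different levels. An account $h$ at this level therefore has $z\cdot s_h=2^{-(H-u)}$ and equity $2^{j+\delta+u}$.

If $\tau=+$, each $u$ that occurs in $A$ occurs with one value of $b$ and every value of $a$. The lower blocks of these markets at stage $j-u+\delta$ partition level $j-u+\delta$. Different values of $u$ again use different levels. An account $h$ at this level has $z\cdot s_h=2^{-(H+u)}$ and equity $2^{j-u+\delta}$.

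In both cases $z\cdot s_h/e_h=2^{-H-j-\delta}$, and all other accounts receive nothing. This proves the claim. Since $e_i=2^j$, the hypothesis gives
\begin{equation}\label{eq:test}
 \sum_{c\in A}\xi^{k_c}_{ic}=z\cdot r_i(t)\le\alpha\,2^{-H-\delta}.
\end{equation}

\emph{Summing the tests.}
Add \eqref{eq:test} over all $i$, both signs and all $\delta\ge0$. The right-hand sides sum to $4n\alpha2^{-H}=8H2^H\alpha$. On the left, the term $\xi^k_{ic}$ occurs once for each pair $(\ell,\tau)$ with $\ell\le k$ and $i\in B^\tau_{c\ell}$, namely in the test $(i,\tau,k-\ell)$. The total is thus the sum of the left-hand sides of \eqref{eq:half} over $H4^H$ markets and $H$ values of $k$. It is at least $H^24^H/2$. Therefore
\[
 \alpha\ge\frac{H2^H}{16}.
\]
By maximality of $H$, we have $m<(H+1)4^{H+1}\le8H4^H$. It follows that $1+\log m\le4.5H$ and $g(m)\le6H2^H$. Hence $\alpha\ge g(m)/96$.
\end{proof}

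\section{Unrestricted rules}\label{app:unrestricted}

The upper bound uses only convexity of the feasible set in each market.

\begin{lemma}[Selection]\label{lem:selection}
Let $X_1,\dots,X_m\subset\R_+^n$ be nonempty, compact and convex. There are $x_c\in X_c$ such that
\[
 \Bigl\|\sum_cz_cx_c\Bigr\|_\infty\le\sqrt m\,\Bigl\|\sum_cz_cy_c\Bigr\|_\infty
\]
for all $z\in\R_+^m$ and all $y_c\in X_c$.
\end{lemma}

\begin{proof}
If $0\in X_c$, choose $x_c=0$ and discard this set. Rescaling a set is absorbed by $z_c$. We may therefore assume that the least norm in each $X_c$ is one, attained at $u_c$. Let
\[
 Z=\Bigl\{z\ge0:\Bigl\|\sum_cz_cy_c\Bigr\|_\infty\le1\text{ for some }y_c\in X_c\Bigr\}.
\]
This set is contained in $[0,1]^m$, is compact and contains the unit vectors. It is convex because each cone $\{(z_c,z_cy_c):z_c\ge0,\ y_c\in X_c\}$ is convex.

Let $a$ maximise $\prod_ca_c$ over $Z$, and choose $y_c^*\in X_c$ with $\|\sum_ca_cy_c^*\|_\infty\le1$. All $a_c$ are positive, and the first-order condition is $\sum_cz_c/a_c\le m$ for every $z\in Z$. Define
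\[
 \theta_c=\min\{1,\sqrt m\,a_c/2\},\qquad x_c=\theta_cy_c^*+(1-\theta_c)u_c.
\]
The inequality $(1-y)_+\le1/(4y)$ for $y>0$ gives $1-\theta_c\le1/(2\sqrt m\,a_c)$. For $z\in Z$, using $z_c\le1$ in the first term,
\[
 \Bigl\|\sum_cz_cx_c\Bigr\|_\infty
 \le\frac{\sqrt m}2\Bigl\|\sum_ca_cy_c^*\Bigr\|_\infty+\frac1{2\sqrt m}\sum_c\frac{z_c}{a_c}
 \le\sqrt m.
\]
Homogeneity in $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix a problem, and let $X_c$ consist of the vectors $(s_{ic}/e_i)_{i\in N}$ with $s$ feasible. Lemma~\ref{lem:selection} gives a feasible $r$ with $\Lambda(r,z)\le\sqrt m\,\Lambda(s,z)$ for all $z,s$. By Lemma~\ref{lem:loss}(b), selecting such an allocation at every problem gives risk ratio at most $\sqrt m+1$.

Conversely, let $p$ be the largest prime with $p^2+p+1\le m$, where $m\ge7$. The prime number theorem gives $p=(1-o(1))\sqrt m$. Take as accounts the $p^2+p+1$ points of a projective plane of order $p$, each with unit equity. Take its $p^2+p+1$ lines as markets, leaving any further markets empty. Each point holds one unit in each line through it, and each line has target one.

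Under any allocation, some account $i$ has total residual at least one. Let $z$ be the indicator of the lines through $i$. These lines partition the other points into sets of size $p$. Spreading each of their targets evenly over these points gives stressed leverage $1/p$. By Lemma~\ref{lem:loss}(a), the risk ratio is at least $p$.
\end{proof}

\begin{remark}[History and a known move]\label{rem:history}
The same book gives the lower bound $p$ for every irreversible procedure, even one that uses the history of batches and knows that $z=(1,\dots,1)$. First lower all targets to one and find $i$ as above. Then close all markets whose lines miss $i$. Account $i$ still has total residual at least one, while stressed leverage $1/p$ is feasible at the final target from the opening book. History and knowledge of the move together can thus improve on reweighted water-filling by a factor of at most $O(\sqrt{\log m})$ in the worst case.
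\end{remark}

\begin{remark}[Oblivious routing]\label{rem:routing}
In a capacitated network with $k$ commodities, let $X_c$ be the convex hull of the congestion vectors of unit flows along the paths of commodity $c$. Lemma~\ref{lem:selection} gives an oblivious routing with competitive ratio at most $\sqrt k$, for directed or undirected networks with edge or node capacities. For networks with $n$ nodes, \citet{hkrl} obtained $O(\sqrt k\,n^{1/4}\log n)$ in the directed case and $O(\sqrt k\log n)$ in the undirected node-capacitated case. With all pairs as commodities our bound is below $n$, which matches the order of the lower bound for directed networks in \citet{emps}.
\end{remark}

\end{document}
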